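\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\begin{document}
\title{Local oscillations in thin sequences of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an increasing sequence of primes, the numbers $p_{n+1}^2-p_np_{n+2}$ are shown to change sign infinitely often unless the counting function is $O(\sqrt x\,(\log\log x)^{-\gamma})$, where $\gamma>0$ is absolute. The same method shows that primes with non-decreasing gaps satisfy $p_n/n^2\to\infty$, which answers a question of Erd\H os. Both results use the recent zero-free half-plane for Dirichlet $L$-functions. Independently of this, the factor $\delta^3$ in the curvature bound of Br\"udern and Elsholtz is raised to $\delta/\log(2/\delta)$.
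\end{abstract}
\maketitle

\section{Introduction}
Let $\cP$ be an infinite set of primes, with elements $p_1<p_2<\dots$. When $\cP$ contains every prime, a theorem of Erd\H os and Tur\'an \cite{ET} asserts that the numbers
\begin{equation}\label{trip} p_{n+1}^2-p_np_{n+2} \end{equation}
take both signs infinitely often. Br\"udern and Elsholtz \cite{BE} reached the same conclusion whenever the counting function $\pi_\cP(x)$ of $\cP$ grows faster than $x(\log x)^{-4/3}$.

The real obstacle lies at $\sqrt x$. An elementary argument in the spirit of \cite{ET}, recalled in Section 6, produces sign changes once $\limsup\pi_\cP(x)/\sqrt x>2$. It hardly uses primality, and the squares show that for general sequences of integers one cannot pass below the order $\sqrt x$. For primes one can.

\begin{theorem}\label{T1}
There is an absolute constant $\gamma>0$ with the following property. If the sequence \eqref{trip} has only finitely many sign changes, then
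$$p_{n+1}-p_n\ge \sqrt{p_n}\,(\log\log p_n)^{\gamma}$$
for all large $n$. In particular, there are infinitely many sign changes whenever
$$\frac{(\log\log x)^\gamma}{\sqrt x}\,\pi_\cP(x)$$
is unbounded.
\end{theorem}

The exponent $1/2$ is best possible if the gaps between consecutive primes up to $x$ are $O(x^\eps)$ for every $\eps>0$; see Section 8.

For denser sets the oscillations can be measured by R\'enyi's {\em curvature} \cite{R}. With $z_n=n+\mathrm i\log p_n$, this is
$$K_N(\cP)=\sum_{n=1}^{N-2}\Big|\arg\frac{z_{n+2}-z_{n+1}}{z_{n+1}-z_n}\Big|.$$
For the set of all primes it has order $\log N$, by work of Erd\H os and R\'enyi \cite{ER}. Let $(a,q)=1$, and let $\delta:[3,\infty)\to(0,1]$ be decreasing with $\delta(x)\ge1/\log x$. As in \cite{BE}, a set $\cP$ of primes congruent to $a$ modulo $q$ is {\em $\delta$-dense} relative to $x_0$ if
\begin{equation}\label{dense}\pi_\cP(x)\ge\delta(x)\pi(x;q,a)\qquad(x\ge x_0),\end{equation}
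and we write $\delta_N=\delta(p_N)$. The principal estimate of \cite{BE} is
$$10^{-8}\delta_N^3\log N\le K_N(\cP)\le500\,\delta_N^{-1}\log N,$$
the lower bound being subject to $\delta(x)^2\log x\to\infty$. We sharpen both inequalities and remove this condition.

\begin{theorem}\label{T2}
Let $\cP$ be $\delta$-dense relative to $x_0$ in a reduced class modulo $q$. If $N$ is large in terms of $q$ and $x_0$, then
$$\frac{\delta_N}{\log(2/\delta_N)}\log N\ll K_N(\cP)\le3\log N,$$
with an absolute implied constant.
\end{theorem}

Theorem \ref{T1} derives from a statement on {\em second differences}: for primes of roughly quadratic growth, these cannot be bounded on average.

\begin{theorem}\label{T3}
There is an absolute constant $\gamma_0>0$ such that the following holds for large $N$, with $M=(\log\log N)^{\gamma_0}$. Let $N\le a_0<a_1<\dots<a_{N+1}\le N^3$ be primes, and put
$$d_n=a_{n+1}-a_n,\qquad\Delta_n=d_{n+1}-d_n.$$
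If $d_0,\dots,d_{N-1}$ take at least $N/M$ distinct values, then
$$\sum_{0\le n<N}|\Delta_n|>MN.$$
\end{theorem}

Erd\H os asked whether a sequence of primes with non-decreasing gaps must satisfy $p_n/n^2\to\infty$ (see \cite[Problem 455]{Bl}). Richter \cite{Ri} proved that $\liminf p_n/n^2>0$, and we know of no earlier bound of larger order.

\begin{corollary}
If $p_{n+1}-p_n$ is non-decreasing, then $p_n\gg n^2(\log\log n)^{\gamma_0}$ for all large $n$.
\end{corollary}

Apart from classical tools, the proof of Theorem \ref{T3} uses one deep result, the main theorem of the recent preprint \cite{QRH}:
\begin{equation}\label{Z}\text{\em no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.}\end{equation}
It enters only in Lemma \ref{L3}, where any fixed abscissa below $1$ would do. Theorem~\ref{T1} and the Corollary inherit this dependence. Theorem \ref{T2} does not use \eqref{Z}.

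Section 2 collects sieve bounds. In Section 3 we show that, in a counterexample to Theorem \ref{T3}, few of the points $(n,a_n)$ lie on any curve of low degree. The dissection of curves used there is that of Bombieri and Pila \cite{BP}. Sets that are badly distributed modulo many primes do lie on such curves, by a principle of Helfgott and Venkatesh \cite{HV} and Walsh \cite{W}. In Section 4 we prove a version of this principle, and deduce that modulo most small primes the points meet all lines outside a small set of slopes. Section 5 turns this into a lower bound for the entropy of $\Delta_n$.

Three devices are borrowed from OpenAI's solution of the Gaussian moat problem \cite{GM}, which is in turn related to Tao's entropy decrement argument \cite{T}. They are the testing of residues against short words of increments, the telescoping sum over batches of primes, and the use of one sample of displacements for many moduli. The geometric part of \cite{GM} concerns planar walks with bounded steps and does not apply here, and no result of that paper is assumed. For Theorem \ref{T2} we follow \cite{BE}, but sieve long runs of primes instead of triples.

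\section{Two sieve estimates}
The letters $p$ and $r$ denote primes, and $C$ is an absolute constant that may change from line to line.

\begin{lemma}\label{L1}
Let $1\le K\le w<z$ and $z^{8K}\le Y$. Suppose that a set $\cA$ of integers in an interval of length $Y$ misses $\omega(r)\le K$ classes modulo each prime $r\in(w,z]$. Then
$$|\cA|\ll Y\exp\Big(-\sum_{w<r\le z}\frac{\omega(r)}r\Big).$$
\end{lemma}

\begin{proof}
For squarefree $m$ composed of these primes, put $g(m)=\prod_{r\mid m}\omega(r)/(r-\omega(r))$. The large sieve \cite{M} gives $|\cA|\ll Y/\sum_{m\le\sqrt Y}g(m)$. The sum of all $g(m)$ is $\prod(1-\omega(r)/r)^{-1}$. With respect to the weights $g(m)$, the mean of $\log m$ is
$$\sum_{w<r\le z}\frac{\omega(r)\log r}r\le2K\log z\le\frac14\log Y.$$
Hence the numbers $m\le\sqrt Y$ carry at least half of the total weight.
\end{proof}

The next lemma is needed only for Theorem \ref{T2}.

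\begin{lemma}\label{L2}
Let $(a,q)=1$, let $x$ be large in terms of $q$, and put $\Lambda=\varphi(q)\log x$. Suppose that
$$3\le k\le(\log\log x)^2,\qquad(\log x)^{-1/2}\le\eps\le1,\qquad1\le\lambda\le(\log x)^3.$$
The number of tuples of primes $x<p_1<\dots<p_k\le2x$, all congruent to $a$ modulo $q$, with
$$p_2-p_1\le\lambda\Lambda,\qquad\sum_{i\le k-2}|p_{i+2}-2p_{i+1}+p_i|\le k\eps\Lambda$$
is at most $(Ck)^k\lambda\eps^{k-2}x/\Lambda$.
\end{lemma}

\begin{proof}
Put $y=(\log x)^{1/20}$ and $Q=q\prod_{r\le y,\,r\nmid q}r$, so that $Q\le\sqrt x$. By Lemma \ref{L1} with $K=1$, an interval of length $X\ge\varphi(q)\sqrt{\log x}$ contains
\begin{equation}\label{short}O\big(X/(\varphi(q)\log y)\big)\end{equation}
integers that are congruent to $a$ modulo $q$ and coprime to $Q$.

The integers $\lfloor(p_{i+2}-2p_{i+1}+p_i)/(\eps\Lambda)\rfloor$ have absolute values summing to at most $2k$, so they can be chosen in at most $C^k$ ways. There are $O(Q/(\varphi(q)\log y))$ choices for $p_1$ modulo $Q$. Now choose the differences $p_i-p_1$ in turn. By \eqref{short}, there are $O(\lambda\log x/\log y)$ choices for $i=2$, and $O(\eps\log x/\log y)$ for each $i\ge3$.

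These differences are less than $w=(\log x)^5$. Once they are fixed, $p_1$ therefore misses $k$ classes modulo each prime $r$ with $w<r\le z=(x/Q)^{1/(8k)}$. Lemma \ref{L1}, applied within the chosen class modulo $Q$, leaves at most $(x/Q)(Ck\log y/\log x)^k$ values of $p_1$. Multiplying the bounds gives the lemma.
\end{proof}

\section{Points on curves}
In Sections 3 to 5 we fix $0<\gamma_0\le1/6$, and suppose that for arbitrarily large $N$ there are primes $a_n$ which satisfy the hypotheses of Theorem \ref{T3} and also
\begin{equation}\label{contra}\sum_{0\le n<N}|\Delta_n|\le MN.\end{equation}
We take $N$ large in terms of $\gamma_0$, so that $M$ is large too. Implied constants do not depend on $\gamma_0$. Intervals of indices consist of integers. When $m$ is a power of $2$, a {\em block} of length $m$ is an interval $[im,(i+1)m)$ with $i\in\mathbb Z$.

Call $t\in[0,N)$ {\em tame} if $\sum_{n\in I}|\Delta_n|\le M^3|I|$ for every interval $I\subset[0,N)$ containing $t$. The other indices can be covered by intervals that violate this inequality, with no index covered more than twice. By \eqref{contra}, they number at most $2N/M^2$. Put
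$$e(t,u)=a_u-a_t-(u-t)d_t,\qquad g(t,u)=(u-t,\,e(t,u),\,d_u-d_t).$$
For tame $t$ and $0\le u<N$, summation gives
\begin{equation}\label{tame}|d_u-d_t|\le2M^3|u-t|,\qquad|e(t,u)|\le2M^3(u-t)^2.\end{equation}

Let $m_0$ be the power of $2$ in $[\log N,2\log N)$. For each value among $d_0,\dots,d_{N-1}$, select one index at which it occurs. Discard this index if it is not tame, or if its block of length $m_0$ is less than half tame or is not contained in $[0,N-m_0)$. At least $N/(2M)$ selected indices remain. Let $\cW$ be the union of their blocks of length $m_0$, and let $\cT$ be the set of tame elements of $\cW$. Then $|\cW|\ge N/(2M)$, and $\cT$ contains at least half of each of these blocks.

By \eqref{tame}, no value is taken by $d_n$ for more than $5M^3m_0^2$ indices $n\in\cW$. By \eqref{contra}, all $d_n$ lie in an interval of length $MN$. Hence, for all $Q\le N$ and all $b$,
\begin{equation}\label{gaps}\#\{n\in\cW:d_n\equiv b\bmod Q\}\le(\log N)^3|\cW|/Q.\end{equation}

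In the next two lemmas $L$ is an integer with $(\log\log N)^{10}\le L\le\sqrt{\log N}$, and $J$ is any interval of length $Y=2^L$. We use the following remark twice. If $\cA\subset J$ and $|\cA|\ge Y/K\ge12$, then at least $|\cA|/3$ triples of consecutive elements of $\cA$ have diameter at most $4K$. Indeed, the diameters of all such triples sum to at most $2Y$.

\begin{lemma}\label{L3}
If $f$ is a real polynomial of degree at most $2$, then $a_t=f(t)$ for at most $2^{L-L^{1/3}}$ indices $t\in\cT\cap J$.
\end{lemma}

\begin{proof}
Put $h=\lceil L^{1/3}\rceil$ and $K=2^h$, and suppose that the set $\cA$ of these indices has more than $Y/K$ elements. Interpolation at a triple of diameter at most $4K$ shows that the coefficients of $f$ are rational and of size $N^{O(1)}$, with a common denominator at most $(4K)^3$.

For at least a third of the $t\in\cA$ there is $1\le u\le4K$ with $t+u\in\cA$. Sort these $t$ by the values of $u$, $e(t,t+u)$ and $\Delta_t,\dots,\Delta_{t+h-1}$. Since $t$ is tame, there are at most $CK^3M^3(CM^3)^h\le M^{4h}$ possibilities. So one class $\cA'$ satisfies
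\begin{equation}\label{Alow}|\cA'|\ge YM^{-5h}\ge\sqrt Y.\end{equation}
On $\cA'$ we have $d_t=(f(t+u)-f(t)-e(t,t+u))/u$, and $e(t,t+j)$ is constant for each $0\le j<h$. Thus there are polynomials $f_j$ of degree at most $2$ with
$$a_{t+j}=f_j(t)\qquad(t\in\cA',\ 0\le j<h).$$
For some natural number $v\le(4K)^4$, all $vf_j$ have integer coefficients of size $N^{O(1)}$.

No $f_j$ is constant, because $a_t$ increases. If $vf_j$ were a product of two linear polynomials with integer coefficients, then for each $t\in\cA'$ the value of one factor would divide $v$. This would give $|\cA'|\le4v$, contrary to \eqref{Alow}. So each $f_j$ is irreducible over $\mathbb Q$. No two of them are proportional, since a quotient of two distinct primes determines both primes.

Put $w=(\log N)^{20}$ and $z=w^{M^6}$. As $M^6\le\log\log N\le L^{1/10}$, we have $z^{16h}\le Y<N$. The leading coefficients, discriminants and pairwise resultants of the $vf_j$ are non-zero, and have $O(h^2\log N)$ prime factors in all. For these primes set $\omega(r)=0$. For every other $r\in(w,z]$, the product of the $vf_j$ has
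$$\omega(r)=\sum_{0\le j<h}(1+\chi_j(r))$$
roots modulo $r$. Here $\chi_j=0$ if $f_j$ is linear, and otherwise $\chi_j$ is a non-principal real character of modulus $N^{O(1)}$. The set $\cA'$ misses these roots, because $a_{t+j}$ is a prime exceeding $r$, provided that $r\nmid v$. We set $\omega(r)=0$ for the $O(h)$ prime factors of $v$ as well.

By \eqref{Z} and the explicit formula, $\sum_{r\le X}\chi_j(r)\log r\ll X^{7/8}(\log NX)^2$. Partial summation gives $\sum_{w<r\le z}\chi_j(r)/r\ll1$, and therefore
$$\sum_{w<r\le z}\frac{\omega(r)}r\ge h(6\log M-C).$$
Lemma \ref{L1} now yields $|\cA'|\ll Y(CM^{-6})^h$, which contradicts \eqref{Alow}.
\end{proof}

\begin{lemma}\label{L4}
If $F(t,y)$ is a non-zero real polynomial of degree $D\le\log N$, then $F(t,a_t)=0$ for at most $2^{L-L^{1/4}}$ indices $t\in\cT\cap J$.
\end{lemma}

\begin{proof}
Since $D\le\exp(L^{1/10})$, it suffices to prove the bound $O(D^32^{L-L^{1/3}})$ for irreducible $F$. We may assume that $F$ involves $y$. Implicit differentiation gives a polynomial $G$ of degree $O(D)$ such that $f'''=G/F_y^5$ along every branch $y=f(t)$ of $F=0$ on which $F_y\ne0$. By B\'ezout's theorem, $F$ has $O(D^2)$ zeros in common with $F_y$, and likewise with $G$ unless $F\mid G$.

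Remove the abscissae of these finitely many points, and the zeros of the leading coefficient of $F$ as a polynomial in $y$. This costs $O(D^2)$ values of $t$. The rest of the real curve consists of $O(D^3)$ graphs of analytic functions $f$ on open intervals. On each of them $f'''$ vanishes identically or nowhere.

In the first case Lemma \ref{L3} applies. In the second, suppose that the graph contains at least $Y^{9/10}$ of our points. Their third divided differences all have the sign of $f'''$. So the second divided differences of consecutive triples are strictly monotone, and hence distinct. At least $Y^{9/10}/3$ of these triples have abscissae of diameter at most $4Y^{1/10}$. But by \eqref{tame}, the second divided difference of such a triple has only $O(M^6Y^{3/5})$ possible values. Thus the graph contains fewer than $Y^{9/10}$ of the points.
\end{proof}

\section{Lines modulo a prime}
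Let $\ell$ be a power of $2$ with
\begin{equation}\label{range}(\log\log N)^{10}\le\ell\le(\log N)^{1/500},\end{equation}
and put
\begin{equation}\label{para}P=\ell^{400},\qquad k=P\ell^{-4},\qquad m=\ell^{29},\qquad V=2^\ell,\qquad U=2^{\ell^{28}}.\end{equation}
Then $m\le m_0\le V\le U$ are powers of $2$. Let $\cB$ be the set of primes in $(P,2P]$. All estimates below are uniform in $\ell$.

\begin{lemma}\label{L5}
Fix $\eps>0$, and let $N$ be large. Let $L\in\{\ell,\ell^{28}\}$, and for each $p\in\cB$ let $\Omega_p\subset\FF_p^2$ have at most $P^2/L^3$ elements. Then an interval of length $2^L$ contains at most $2^{L-L^{1/4}}$ indices $t\in\cT$ for which $(t,a_t)\bmod p$ lies in $\Omega_p$ for at least $\eps|\cB|$ primes $p\in\cB$.
\end{lemma}

\begin{proof}
Suppose that there are more, and let $s$ be the first. Put $D=\lfloor PL^{-5/4}\rfloor$ and $n=D^2$. To each of these indices $t$ attach the integer vector
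$$\big((t-s)^ie(s,t)^j\big)_{0\le i,j<D}.$$
The pair $(t-s,e(s,t))$ arises from $(t,a_t)$ by an invertible integral affine map. By Lemma \ref{L4}, the vectors therefore span $\mathbb R^n$. Choose $n$ of them with determinant $\Theta\ne0$. By \eqref{tame},
$$\log|\Theta|\ll n(\log n+DL)=o(nP).$$
Let $n_p$ count the chosen indices with $(t,a_t)\bmod p\in\Omega_p$. Their rows take at most $|\Omega_p|$ values modulo $p$. So the corank modulo $p$, and hence the exponent of $p$ in $\Theta$, is at least $n_p-|\Omega_p|$. Since $|\Omega_p|=o(n)$, it follows that
$$\log|\Theta|\ge\sum_{p\in\cB}(n_p-|\Omega_p|)\log P\ge(\eps-o(1))nP.$$
The two bounds are incompatible.
\end{proof}

Write $x_t=(t,a_t,d_t)$ and
$$(\tau,\alpha,\beta)*(g_1,g_2,g_3)=(\tau+g_1,\ \alpha+\beta g_1+g_2,\ \beta+g_3),$$
so that $x_u=x_t*g(t,u)$. We reduce these vectors modulo $p\in\cB$ without further comment. Let $\Sigma_p\subset\FF_p$ consist of the fractions $i/j$ with $1\le j\le m$ and $|i|\le2M^3m^2$. Then $|\Sigma_p|\le m^4$.

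We call a pair $(b,c)\in\FF_p^2$ a {\em line} of {\em slope} $b$, and say that it {\em meets} $(\tau,\alpha,\beta)\in\FF_p^3$ if
$$\alpha+b\tau+c=0\quad\text{and}\quad\beta+b\notin\Sigma_p.$$
The second condition ensures that
\begin{equation}\label{isol}\text{in a block of length $m$, a line meets $x_t$ for at most one $t\in\cT$.}\end{equation}
Indeed, two such indices $t<u$ would give $(u-t)(d_t+b)+e(t,u)=0$ in $\FF_p$, and then $d_t+b\in\Sigma_p$ by \eqref{tame}.

Let $J$ be a block of length $U$. A line is {\em poor} for $J$ if it meets $x_t$ for fewer than $|\cT\cap J|/(100p)$ indices $t\in\cT\cap J$. A slope is poor if some line of that slope is poor.

\begin{lemma}\label{L6}
Fix $\eps>0$, and let $N$ be large. If $|\cT\cap J|\ge U/M^2$, then for all but at most $\eps|\cB|$ primes $p\in\cB$ there are fewer than $k$ poor slopes.
\end{lemma}

\begin{proof}
Suppose that the set $\cB'$ of exceptional primes has more than $\eps|\cB|$ elements. For each $p\in\cB'$ fix a set $\cL_p$ of $k$ poor lines with distinct slopes. Let $F_p$ be the indicator function of the points of $\FF_p^3$ that are met by a line in $\cL_p$. Then
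\begin{equation}\label{poor}\sum_{u\in\cT\cap J}F_p(x_u)\le\frac k{100p}|\cT\cap J|.\end{equation}

{\em Step 1: short blocks.} Let $J'\subset J$ be a block of length $V$ such that $\cA=\cT\cap J'$ has at least $V/M^3$ elements, and let $t=\min\cA$. We claim that for all but $o(|\cB|)$ primes $p\in\cB'$, the inequality
\begin{equation}\label{rich}\frac1{|\cA|}\sum_{u\in\cA}F_p(x*g(t,u))\ge\frac k{4p}\end{equation}
holds for all but $O(P\ell^{240})$ points $x\in\FF_p^3$.

Call $u\in\cA$ {\em heavy} for $p$ if its class $(u,a_u)\bmod p$ is shared by more than $\ell^3P^{-2}|\cA|$ elements of $\cA$. There are at most $P^2/\ell^3$ such classes, and $V2^{-\ell^{1/4}}=o(|\cA|)$. We may apply Lemma \ref{L5} with $L=\ell$ and an arbitrarily small parameter. It shows that for all but $o(|\cB|)$ primes, at most a tenth of $\cA$ is heavy.

Fix such a prime. Give mass $1/|\cA|$ to each $u\in\cA$ that is not heavy, and mass $0$ to the others. The total mass $\sigma$ is at least $9/10$. Write $g(t,u)=(g_1,g_2,g_3)$, and let $\nu(\alpha',\beta')$ be the mass of the $u$ with
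\begin{equation}\label{inc}\alpha'+\beta'g_1+g_2=0.\end{equation}
Each $u$ satisfies \eqref{inc} for $p$ pairs $(\alpha',\beta')\in\FF_p^2$. Two indices in different classes satisfy it together for at most one pair. Hence
$$\sum_{\alpha',\beta'}\Big(\nu(\alpha',\beta')-\frac\sigma p\Big)^2=\sum_{\alpha',\beta'}\nu(\alpha',\beta')^2-\sigma^2\le\frac{p\ell^3}{P^2},$$
and so $\nu(\alpha',\beta')\ge0.8/p$ with $O(P\ell^3)$ exceptions. Next consider the mass of the $u$ that satisfy both \eqref{inc} and $\beta'+g_3\in\Sigma_p$. Its sum over all pairs is at most $m^4$, so it exceeds $0.1/p$ for $O(Pm^4)$ pairs. Thus, outside a set $E\subset\FF_p^2$ of size $O(P\ell^{116})$, the $u$ satisfying \eqref{inc} and $\beta'+g_3\notin\Sigma_p$ have mass at least $0.7/p$.

For $x=(\tau,\alpha,\beta)$, the line $(b,c)$ meets $x*g(t,u)$ exactly when these last two conditions hold with
$$(\alpha',\beta')=(\alpha+b\tau+c,\ \beta+b).$$
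Call $x$ bad if this pair lies in $E$ for at least $k/2$ lines of $\cL_p$. Suppose we know $\beta$ and the two pairs arising from two distinct lines of $\cL_p$. Then we recover both slopes, hence both lines, and finally $\tau$ and $\alpha$. So the number of bad points is $O(p|E|^2/k^2)=O(P\ell^{240})$.

For any $x$, the indices $u$ for which two given lines of $\cL_p$ both meet $x*g(t,u)$ lie in a single class. If $x$ is not bad, inclusion and exclusion therefore shows that the left side of \eqref{rich} is at least
$$\frac k2\cdot\frac{0.7}p-\frac{k^2\ell^3}{P^2}\ge\frac k{4p}.$$
This proves the claim.

{\em Step 2: sampling.} Put $R=\ell^5$. For a tuple $\mathbf g=(g^{(1)},\dots,g^{(R)})$ of integer vectors, define
$$\Omega_p(\mathbf g)=\Big\{x\in\FF_p^3:\sum_{i\le R}F_p(x*g^{(i)})<\frac{Rk}{8p}\Big\}.$$
Choose a block $J'\subset J$ of length $V$ with probability proportional to $|\cT\cap J'|$, and let $t=\min(\cT\cap J')$. Choose $u_1,\dots,u_R$ uniformly and independently from $\cT\cap J'$, and put $g^{(i)}=g(t,u_i)$. Choose $p\in\cB'$ uniformly, independently of all this.

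We have $|\cT\cap J'|\ge V/M^3$ with probability at least $1-1/M$. So the conclusion of Step 1 holds with probability $1-o(1)$. Given $J'$ and $p$, a point $x$ satisfying \eqref{rich} lies in $\Omega_p(\mathbf g)$ with probability at most $\exp(-\ell/64)=o(p^{-3})$, by Chernoff's inequality. Further, $x_t*g^{(i)}=x_{u_i}$, and each $u_i$ is uniform on $\cT\cap J$. By \eqref{poor} and Markov's inequality, $x_t\notin\Omega_p(\mathbf g)$ has probability at most $0.08$. With probability at least $3/4$, therefore,
\begin{equation}\label{succ}x_t\in\Omega_p(\mathbf g)\quad\text{and}\quad|\Omega_p(\mathbf g)|\le P\ell^{241}.\end{equation}

For each $J'$, fix $u_1,\dots,u_R$ so that \eqref{succ} holds for as many primes as possible. The blocks for which it then holds for at least half of $\cB'$ have total probability at least $1/2$. There are thus at least $U/(2M^2V)$ of them. By \eqref{tame}, $\mathbf g$ takes at most $V^{5R}=2^{5\ell^6}$ values. So more than $U2^{-\ell^7}$ of these blocks share the same $\mathbf g$.

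For this $\mathbf g$, let $\Omega_p$ be the projection of $\Omega_p(\mathbf g)$ to the first two coordinates if $p\in\cB'$ and $|\Omega_p(\mathbf g)|\le P\ell^{241}$. Let $\Omega_p$ be empty otherwise. With $L=\ell^{28}$ we have $P^2/L^3=P\ell^{316}$ and $L^{1/4}=\ell^7$. The indices $t$ of our blocks now contradict Lemma \ref{L5}, applied with $\eps/2$.
\end{proof}

\section{Second differences -- Proof of Theorem 3}
We write $H$ for Shannon entropy and $I$ for mutual information, and use their basic properties \cite[Chapter 2]{CT}. Let $n$ be a uniformly random element of $\cW$. For a power of two $j\le m_0$, let $n_j$ be the first index of the block of length $j$ containing $n$, and put $w_j=(\Delta_{n_j},\dots,\Delta_{n_j+j-1})$. For a finite set $S$ of primes, define
$$X_S(t)=\big((a_t,d_t)\bmod p\big)_{p\in S},\qquad h(j,S)=j^{-1}H(w_j\mid X_S(n_j)).$$

Suppose that $2j\le m_0$. Let $\iota$ record which half of its block of length $2j$ contains $n$; it is uniform and independent of $n_{2j}$. The vector $X_S(n_{2j})$ and the first half of $w_{2j}$ determine $X_S(n_{2j}+j)$. The chain rule therefore gives
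$$H(w_{2j}\mid X_S(n_{2j}))\le2H(w_j\mid X_S(n_j),\iota),$$
and hence
\begin{equation}\label{mono}0\le h(2j,S)\le h(j,S).\end{equation}
By \eqref{contra}, the mean of $|\Delta_n|$ is at most $2M^2$. Comparison with a two-sided geometric distribution shows that
\begin{equation}\label{budget}h(1,\emptyset)=H(\Delta_n)\le2\log M+O(1).\end{equation}

\begin{lemma}\label{L7}
Adopt \eqref{range} and \eqref{para}, and put $\eta=10^{-5}$. Let $S$ be a set of primes not exceeding $P$, with $\sum_{p\in S}\log p\le\eta P$. Then there is a set $S'$ with $S\subset S'\subset S\cup\cB$ such that
$$\sum_{p\in S'}\log p\le3\eta P\quad\text{and}\quad h(m,S)-h(m,S')\gg\frac1{\log P}.$$
\end{lemma}

\begin{proof}
Let $J$ be the block of length $U$ containing $n$, and put
$$t=\min(\cT\cap J),\qquad G=g(t,n_m),\qquad Z=(G,w_m).$$
By \eqref{tame}, both $G$ and $d_n-d_t$ have entropy $O(\ell^{28})$. Since $|\cW\cap J|\le2|\cT\cap J|$, the event $|\cT\cap J|<U/M^2$ has probability $O(1/M)$. Apply Lemma \ref{L6} with $\eps=1/100$. By Markov's inequality there is a set $\cB_0\subset\cB$ with $|\cB_0|\ge|\cB|/2$ such that, for each $p\in\cB_0$, the block $J$ has fewer than $k$ poor slopes with probability at least $9/10$.

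We obtain $S'$ by adjoining $\lfloor\eta|\cB|\rfloor$ primes of $\cB_0$ to $S$, one at a time. The sum of the logarithms then stays below $3\eta P$. Let $S^*$ be the set reached at some stage, and write $X^*=X_{S^*}(t)$, so that $H(X^*)\le6\eta P$. We shall find $p\in\cB_0\setminus S^*$ with
\begin{equation}\label{gain}I(X_{\{p\}}(t);Z\mid X^*)\ge\frac m{400p}.\end{equation}

The product $Q$ of the primes in $\cB_0\setminus S^*$ satisfies $P/3\le\log Q\le\log N$. By \eqref{gaps},
$$H(d_t\bmod Q\mid X^*)\ge\log Q-3\log\log N-O(\ell^{28})-6\eta P\ge0.999\log Q.$$
By subadditivity, we can choose $p\mid Q$ with
$$H(d_t\bmod p\mid X^*)\ge0.999\log p.$$
Draw $(\alpha,\beta)\in\FF_p^2$ from the conditional distribution of $X_{\{p\}}(t)$ given $X^*$, conditionally independently of $n$. Put $b=\beta-d_t$ and $c=\alpha-a_t-bt$. Then in $\FF_p$ we have
\begin{equation}\label{cand}\alpha+(u-t)\beta+e(t,u)=a_u+bu+c.\end{equation}

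As $J$ determines $t$ and $X^*$, we have $H(b\mid J)=H(\beta\mid X^*)\ge0.999\log p$. Let $\theta$ be the probability that $J$ has fewer than $k$ poor slopes and $b$ is one of them. Conditioning on whether this event occurs gives
$$H(b\mid J)\le\log2+\theta\log k+(1-\theta)\log p.$$
Since $\log k\le0.99\log p$, we get $\theta\le1/5$. So with probability at least $1/2$, the line $(b,c)$ is not poor for $J$.

Given $J$, $\alpha$ and $\beta$, the block $[n_m,n_m+m)$ is uniform among the blocks of length $m$ in $\cW\cap J$. There are at most $2|\cT\cap J|/m$ of these. If $(b,c)$ is not poor, then by \eqref{isol} at least $|\cT\cap J|/(100p)$ of them contain a zero $u$ of \eqref{cand}. Consequently the event
$$\mathcal K:\quad\alpha+(u-t)\beta+e(t,u)=0\ \text{ for some }u\in[n_m,n_m+m)$$
has probability at least $m/(400p)$.

The variable $Z$ determines all the pairs $(u-t,e(t,u))$ occurring here, so $\mathcal K$ depends only on $(\alpha,\beta)$ and $Z$. If $(\alpha,\beta)$ is replaced by $X_{\{p\}}(t)$, then $\mathcal K$ never occurs, because $a_u$ is a prime exceeding $p$. The left side of \eqref{gain} is the relative entropy of the law of $(X^*,X_{\{p\}}(t),Z)$ with respect to that of $(X^*,(\alpha,\beta),Z)$. By the log sum inequality it is at least $-\log(1-\Pr(\mathcal K))\ge\Pr(\mathcal K)$. This proves \eqref{gain}.

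Summing \eqref{gain} over the adjoined primes, we obtain
$$H(Z\mid X_S(t))-H(Z\mid X_{S'}(t))\gg m/\log P.$$
Given $G$, the residues of $(a_t,d_t)$ and of $(a_{n_m},d_{n_m})$ to any modulus determine each other. Hence
$$H(Z\mid X_S(t))\le mh(m,S)+H(G),\qquad H(Z\mid X_{S'}(t))\ge mh(m,S')-H(G).$$
The lemma follows, because $H(G)\ll\ell^{28}=o(m/\log P)$.
\end{proof}

Now start from $S=\emptyset$, and apply Lemma \ref{L7} for each power of two $\ell$ in the range \eqref{range}, in increasing order. At every step $P$ grows by a factor $2^{400}$, so the set $S'$ from one step is admissible as $S$ in the next. By \eqref{mono}, the increase of $m$ between two steps does not increase $h$. The decrements therefore add up, and \eqref{budget} gives
$$2\gamma_0\log\log\log N+O(1)\ge h(1,\emptyset)\gg\sum_\ell\frac1{\log\ell}\gg\log\log\log N.$$
The implied constants are absolute, so this is false when $\gamma_0$ is small enough. Theorem \ref{T3} is proved.

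\section{Sign changes -- Proof of Theorem 1 and the Corollary}
From now on $d_n=p_{n+1}-p_n$ and $\Delta_n=d_{n+1}-d_n$. We have
\begin{equation}\label{id}\frac{d_{n+1}}{p_{n+1}}-\frac{d_n}{p_n}=\frac{\Delta_n-d_n^2/p_n}{p_{n+1}}=-\frac{p_{n+1}^2-p_np_{n+2}}{p_np_{n+1}}.\end{equation}
The numbers \eqref{trip} never vanish. If they are ultimately negative, then $d_n/p_n$ ultimately increases, which is more than Theorem \ref{T1} claims. Suppose then that they are positive for $n\ge n_0$, that is, $\Delta_n<d_n^2/p_n$.

If $d_n^2\le p_n$ for some $n\ge n_0$, then $\Delta_n\le0$ and $d_{n+1}^2\le p_{n+1}$. By induction the gaps never increase again, and so become constant. There is no infinite arithmetic progression of primes, so
\begin{equation}\label{elem}d_n^2>p_n\qquad(n\ge n_0).\end{equation}
This gives $\pi_\cP(x)\le(2+o(1))\sqrt x$, the elementary bound mentioned in the introduction.

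Let $s$ be large, put $D=d_s$ and $\lambda=D^2/p_s>1$, and suppose that $\lambda\le(\log\log p_s)^{\gamma_0/2}$. By \eqref{elem} there is a least $N\ge1$ with $d_{s+N}>2D$. For $s\le n<s+N$ we have
$$p_n<4D^2,\qquad d_n>D/\sqrt\lambda,\qquad\Delta_n<4\lambda.$$
By the last inequality, these $d_n$ take at least $D/(4\lambda)$ distinct values. With the first two, this gives
$$D/(4\lambda)\le N\le5D\sqrt\lambda.$$
So the number of distinct values is at least $N/(20\lambda^{3/2})$. The sum of these $\Delta_n$ is positive, and hence the sum of their absolute values is at most $8\lambda N$. Finally, $N\le p_s$ and $p_{s+N+1}\le5D^2\le N^3$, while $20\lambda^{3/2}\le(\log\log N)^{\gamma_0}$. The primes $a_n=p_{s+n}$ thus contradict Theorem \ref{T3}.

This proves the first assertion of Theorem \ref{T1}, with $\gamma=\gamma_0/4$. Summation over dyadic intervals then gives $\pi_\cP(x)\ll\sqrt x(\log\log x)^{-\gamma}$, and the second assertion follows.

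\medskip
For the Corollary, let $N$ be large, and put $M=(\log\log N)^{\gamma_0}$ and $X=\eta MN$, where $\eta>0$ is a small absolute constant. Suppose that $p_{3N}\le XN$. By monotonicity, $d_{2N}\le X$ and $\sum_{N\le n<2N}|\Delta_n|\le X$.

Let $j(d)$ count the $n\in[N,2N)$ with $d_n=d$, and let $r(d)$ be the least prime not dividing $d$. If $j(d)>0$, we have a progression of $j(d)+1$ primes with difference $d$. They all exceed $N$, whereas $r(d)\ll\log N$, so $j(d)<r(d)$. Since every prime below $r(d)$ divides $d$,
$$\sum_{d\le X}j(d)^2\le X\sum_rr^2\prod_{p<r}p^{-1}\ll X.$$
By Cauchy's inequality there are $\gg N^2/X$ distinct gaps. For small $\eta$ this exceeds $N/M$, and the primes $a_n=p_{N+n}$ contradict Theorem \ref{T3}. Hence $p_{3N}>\eta MN^2$, as required.

\section{Curvature -- Proof of Theorem 2}
With $\theta_n=\arctan\log(1+d_n/p_n)$ we have
$$K_N(\cP)=\sum_{n\le N-2}|\theta_{n+1}-\theta_n|\le2\sum_{n<N}\log\frac{p_{n+1}}{p_n}\le2\log p_N.$$
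For large $N$, \eqref{dense} and the prime number theorem for progressions give $N\ge p_N/(2\varphi(q)(\log p_N)^2)$. The upper bound follows.

For the lower bound, let $x$ be large in terms of $q$, and put $\Lambda=\varphi(q)\log x$. Suppose that $(x,2x]$ contains $R=\rho x/\Lambda$ elements of $\cP$, so that $\rho\le2$. Let $\kappa$ be the sum of $|\theta_{n+1}-\theta_n|$ over all $n$ with $x<p_n<p_{n+2}\le2x$. We first show that
\begin{equation}\label{local}\kappa\gg\rho/\log(4/\rho)\qquad\text{if }\rho\ge(\log x)^{-2}.\end{equation}
The derivative of $\arctan\log(1+v)$ exceeds $1/3$ on $[0,1]$. For the $n$ in question, \eqref{id} therefore gives
$$|\Delta_n|\le6x|\theta_{n+1}-\theta_n|+d_n^2/x.$$
Put $k=\lceil10\log(4/\rho)\rceil$, $\lambda=4k/\rho$ and $\eps=\eta/k$, where $\eta>0$ is a small absolute constant. Suppose that $\kappa\le\eps\rho/50$.

Consider the $R-k+1$ runs of $k$ consecutive elements of $\cP\cap(x,2x]$. At most $R/4$ of them have diameter above $4kx/R=\lambda\Lambda$. At most $R/4$ have curvature above $4k\kappa/R$. This leaves at least $R/3$ runs, and in each of them the absolute second differences sum to at most
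$$24kx\kappa/R+(\lambda\Lambda)^2/x\le k\eps\Lambda.$$
Lemma \ref{L2} gives $\rho/3\le(Ck)^k\lambda\eps^{k-2}$. For small $\eta$ it follows that
$$\rho^2\le12C^2k^3(C\eta)^{k-2}\le\exp(-k)\le(\rho/4)^{10}.$$
This is impossible for $\rho\le2$, and \eqref{local} is proved.

Now let $2^J\le p_N<2^{J+1}$, and let $\rho_j$ be the value of $\rho$ for $x=2^j$. For $3J/4\le i\le J$, apply \eqref{dense} at $x=2^i$. The primes below $2^{J/2+1}$ are negligible there, because $\delta_N\ge1/\log p_N$. We obtain
$$\sum_{J/2\le j<i}2^{j-i}\rho_j\gg\delta_N.$$
Summation over $i$ gives $\sum_{J/2\le j<J}\rho_j\ge c_1\delta_NJ$, with an absolute $c_1>0$. The terms with $\rho_j<c_1\delta_N/2$ contribute at most half of this lower bound. For the other terms \eqref{local} applies, and $\log(4/\rho_j)\ll\log(2/\delta_N)$. Hence $K_N(\cP)\gg\delta_NJ/\log(2/\delta_N)$. Since $J\gg\log N$, Theorem \ref{T2} follows.

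\section{A sequence without oscillations}
Let $0<\vartheta<1$, and suppose that $[x,x+x^\vartheta]$ contains a prime for all large $x$. Fix $A>2/(1-\vartheta)$, and for large $n$ let $p_n$ be the least prime exceeding $n^A$. Then $\log p_n=A\log n+o(n^{-2})$. So the $p_n$ increase, and
$$\log p_{n+2}-2\log p_{n+1}+\log p_n=-(A+o(1))n^{-2}.$$
The numbers \eqref{trip} are therefore ultimately positive, although $\pi_\cP(x)\sim x^{1/A}$. If every $\vartheta>0$ is admissible, as is conjectured, then $\sqrt x$ in Theorem \ref{T1} cannot be replaced by a smaller power of $x$.

Cram\'er's model suggests that the exact threshold in Theorem \ref{T1} has order $\sqrt{x/\log x}$. It also suggests that the sharp lower bound in Theorem \ref{T2}, for constant $\delta$, has order $\delta\log N$. We have not proved either statement. The first seems to require moduli larger than $\log N$ in Section 5, and the second the removal of the factor $k^k$ from Lemma \ref{L2}.

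\end{document}
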